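\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title[Euler characteristics over global fields]{The Euler characteristic of $S$-arithmetic groups over global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the congruence completion of an $S$-arithmetic subgroup of a semisimple group over a global field determines the sign of its Euler characteristic. This settles the type ${}^6D_4$ left open by Kammeyer and Serafini and extends their theorem to non-simple groups and to positive characteristic. For congruence subgroups of simply-connected groups, the completion determines the Euler characteristic itself up to an explicit archimedean factor, which is absent over function fields. The profinite completion also determines the sign, without the congruence subgroup property, once one of the two groups compared has only higher rank factors.
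\end{abstract}

\maketitle

\section{Introduction}

We determine how much of the Euler characteristic $\chi(\Gamma)$ of an $S$-arithmetic group can be recovered from its congruence completion $\overline{\Gamma}$. For $i=1,2$, fix a global field $k_i$, a finite nonempty set $S_i$ of places that includes the archimedean ones, a simply-connected semisimple $k_i$-group $\bG_i$, and an $S_i$-arithmetic subgroup $\Gamma_i\le\bG_i(k_i)$.

\begin{theorem}\label{thm:sign}
If $\overline{\Gamma_1}$ and $\overline{\Gamma_2}$ are commensurable, then $\sgn\chi(\Gamma_1)=\sgn\chi(\Gamma_2)$.
\end{theorem}

Signs lie in $\{-1,0,1\}$, and profinite groups are \emph{commensurable} if they have isomorphic open subgroups. Over function fields, where $\Gamma$ need not be virtually torsion-free, $\chi$ is the $\ell^2$-Euler characteristic.

Kammeyer and Serafini \cite[Theorem~1]{KS} proved Theorem~\ref{thm:sign} for simple groups over number fields, excluding type ${}^6D_4$ over fields other than $\Q$. They describe a configuration of number fields that would make the exclusion necessary and leave its existence open \cite[Section~6]{KS}. By Theorem~\ref{thm:sign}, it does not exist. The theorem also admits function fields and several simple factors. The latter extension is not formal, since an isomorphism of completions may permute the factors differently at different places. Earlier cases are due to Kammeyer--Kionke--Raimbault--Sauer \cite{KKRS} for arithmetic groups and to Kammeyer \cite{Kam18} for certain $S$-arithmetic groups. The individual $\ell^2$-Betti numbers are not determined by the completion \cite{KSa}.

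Nor is the value of $\chi(\Gamma)$ determined in general \cite[Theorem~1.2]{KKRS}. Our second result identifies the discrepancy exactly. Let $X_i^u$ be the compact dual of the symmetric space of $\prod_{v\mid\infty}\bG_i(k_{i,v})$. It is a point if $k_i$ is a function field.

\begin{theorem}\label{thm:value}
Suppose that $\Gamma_1$ and $\Gamma_2$ are congruence subgroups with $\overline{\Gamma_1}\cong\overline{\Gamma_2}$. Then either $\chi(\Gamma_1)=\chi(\Gamma_2)=0$, or both $\chi(X_i^u)$ are positive and
\[ \frac{\chi(\Gamma_1)}{\chi(X_1^u)}=\frac{\chi(\Gamma_2)}{\chi(X_2^u)}. \]
In particular, $\chi(\Gamma_1)=\chi(\Gamma_2)$ if $k_1$ and $k_2$ are function fields.
\end{theorem}

For instance, the Euler characteristics of the lattices in $\operatorname{Spin}(8,2)$ and $\operatorname{Spin}(4,6)$ from \cite{KKRS} differ by a factor of two, and the compact duals have Euler characteristics $10$ and $20$. The closest predecessor of Theorem~\ref{thm:value} is the work of Kammeyer--Kionke--K\"ohl \cite[Proposition~4.1]{KKK}, who use Tamagawa numbers to compare covolumes normalized by the Killing form. They treat simple superrigid groups over number fields. For these, if the $S_i$ contain no finite places, their argument and Hirzebruch proportionality give the above identity up to sign.

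We turn to the profinite completion $\widehat{\Gamma}$. The profinite invariance of the sign in \cite[Theorem~2]{KS} requires the congruence subgroup property (CSP) for both groups, and CSP is still open for various anisotropic groups of higher rank. Call a simple factor of $\bG_i$ \emph{superrigid} if its $S_i$-rank is at least two, or if its $S_i$-arithmetic subgroups are lattices in $\operatorname{Sp}(n,1)$ with $n\ge2$ or in $F_{4(-20)}$. Here and below, compact factors and isogenies are ignored.

\begin{theorem}\label{thm:profinite}
Suppose that $\widehat{\Gamma_1}$ and $\widehat{\Gamma_2}$ are commensurable. Then $\sgn\chi(\Gamma_1)=\sgn\chi(\Gamma_2)$ in each of the following cases.
\begin{enumerate}
\item[(i)] Every simple factor of $\bG_1$ of positive $S_1$-rank is superrigid.
\item[(ii)] Both $\bG_i$ are simple, and at least one $\Gamma_i$ is a lattice neither in $\operatorname{SO}(n,1)$ with $n\ge3$ nor in $\operatorname{SU}(n,1)$ with $n\ge2$.
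\end{enumerate}
\end{theorem}

Case (i) puts no condition on $\Gamma_2$. Among simple groups, only pairs of real or complex hyperbolic lattices remain, and we do not settle those. By Margulis arithmeticity \cite[Chapter~IX]{Mar}, the lattice version in \cite{KS} now holds without CSP and in every type.

\begin{corollary}
For $i=1,2$, let $\Lambda_i$ be an irreducible lattice in a finite product of simply-connected isotropic simple groups over local fields of characteristic zero, of total rank at least two. If $\widehat{\Lambda_1}$ and $\widehat{\Lambda_2}$ are commensurable, then $\sgn\chi(\Lambda_1)=\sgn\chi(\Lambda_2)$.
\end{corollary}

We indicate the methods. In \cite{KS}, the Poitou--Tate relations among local Brauer--Witt invariants are evaluated type by type. We use only one of these relations, the product formula for Kottwitz signs \cite{Ko83}, which reduces the problem to the quasi-split inner form. The local ranks of that form count places of the \'etale algebra $E$ defined by the vertices of the Dynkin diagram. The completion determines the zeta function of $E$ with the Euler factors over $S$ removed, and orders of vanishing then count the missing places. Working with $E$ in place of its Galois closure is what resolves type ${}^6D_4$. For Theorem~\ref{thm:value}, the zeta function is replaced by the $L$-function of Gross's motive \cite{Gro}.

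The local groups are recovered from $\overline{\Gamma}$ by a theorem of Pink \cite{Pink}, which needs no assumption on rank or characteristic. Passing from $\widehat{\Gamma}$ to the local groups by superrigidity is an idea of Kammeyer--Kionke \cite{KK}; see also \cite{KKK,Kam26}. We add a commensurator argument showing that superrigidity of one group suffices.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:zeta} computes the sign from the local groups outside $S$, and Section~\ref{sec:local} recovers these groups and proves Theorem~\ref{thm:sign}. Theorems~\ref{thm:value} and~\ref{thm:profinite} are proved in Sections~\ref{sec:value} and~\ref{sec:profinite}.

\section{Preliminaries}\label{sec:prelim}

Let $k,S,\bG,\Gamma$ be as in the introduction and let $\mathbb{A}_{k,S}$ be the restricted product of the $k_v$ with $v\notin S$. The completion $\overline{\Gamma}$ is the closure of $\Gamma$ in $\bG(\mathbb{A}_{k,S})$. It is profinite, so $\Gamma$ is residually finite. We call $\Gamma$ a \emph{congruence subgroup} if $\Gamma=\bG(k)\cap\overline{\Gamma}$. For an open subgroup $U\le\overline{\Gamma}$, the group $\Gamma\cap U$ has closure $U$ and index $[\overline{\Gamma}:U]$, and it is a congruence subgroup if $\Gamma$ is. As $\chi$ gets multiplied by the index, we may pass to corresponding open subgroups of the completions in each of our theorems.

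Write $\bG=\prod_a\mathbf{R}_{k^a/k}(\bG^a)$ with $k^a/k$ finite separable and $\bG^a$ absolutely almost simple. Let $S^a$ be the set of places of $k^a$ over $S$. The \emph{$S$-rank} of the \emph{simple factor} $\bG^a$ is the sum of its local ranks at the places in $S^a$. We never use that the $S^a$ lie over a common set, so we allow $S$ to stand for any family $(S^a)$ of finite nonempty sets of places containing the archimedean ones.

Factors of $S$-rank zero have finite $S$-arithmetic subgroups, and they disappear on passing to an open subgroup of $\overline{\Gamma}$. If no factor remains for one of the two groups, then both $\Gamma_i$ are finite, of equal order in Theorem~\ref{thm:value}, and the theorems are clear. \emph{We therefore assume that $\bG\ne1$ and that all simple factors have positive $S$-rank.} By strong approximation \cite{PR,Pr77}, $\bG(k)$ is then dense and $\overline{\Gamma}$ is open in
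\[ \bG(\mathbb{A}_{k,S})=\sideset{}{'}\prod_{w\in\cV}\bH_w(F_w). \]
Here $\cV$ is the disjoint union over $a$ of the sets of places of $k^a$ outside $S^a$. For such a place $w$, we write $F_w=k^a_w$ and $\bH_w=\bG^a\times_{k^a}F_w$. A \emph{local isomorphism} from $(\bG_1,S_1)$ to $(\bG_2,S_2)$ is a bijection $j\colon\cV_1\to\cV_2$ together with isomorphisms $\eta_w\colon\bH_w\to\bH_{j(w)}$ over isomorphisms of local fields $F_w\to F_{j(w)}$.

Let $\bH$ be a simply-connected simple group over a local field $F$. If $F$ is archimedean and $K\le\bH(F)$ is a maximal compact subgroup, put
\[ d(\bH)=\dim\bH(F)/K,\qquad \delta(\bH)=\rank(\operatorname{Lie}\bH(F)\otimes_\R\C)-\rank K. \]
Otherwise put $d(\bH)=2\rank_F\bH$ and $\delta(\bH)=0$. Serre's \emph{Euler--Poincar\'e measure} $\mu_\bH$ on $\bH(F)$ vanishes if $\delta(\bH)>0$. If $\delta(\bH)=0$, then $d(\bH)$ is even and $(-1)^{d(\bH)/2}\mu_\bH$ is a Haar measure \cite[\S3]{Ser}. For non-archimedean $F$, we have $\mu_\bH=\sum_\tau(-1)^{\dim\tau}\mu_\tau$, where $\tau$ runs through the faces of a chamber of the building and the Haar measure $\mu_\tau$ gives mass one to the stabilizer of $\tau$. In particular, the maps $\eta_w$ preserve these measures.

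The group $\Gamma$ is a lattice in $G_S=\prod_a\prod_{v\in S^a}\bG^a(k^a_v)$, and the product $\mu_S$ of the Euler--Poincar\'e measures satisfies
\[ \chi(\Gamma)=\mu_S(G_S/\Gamma). \]
For number fields, this is \cite[Th\'eor\`eme~10]{Ser}. For function fields, the right hand side is the absolutely convergent sum $\sum(-1)^{\dim\tau}/|\Gamma_\tau|$ over the $\Gamma$-orbits of cells in the building of $G_S$, which is the $\ell^2$-Euler characteristic \cite[Theorem~6.80]{Lu02}. Let $d(\bG,S)$ and $\delta(\bG,S)$ be the sums of the local numbers $d$ and $\delta$ over the factors of $G_S$. Then
\begin{equation}\label{eq:sign}
\sgn\chi(\Gamma)=\begin{cases}0&\text{if }\delta(\bG,S)>0,\\(-1)^{d(\bG,S)/2}&\text{if }\delta(\bG,S)=0.\end{cases}
\end{equation}
In the second case, $\chi(X^u)$ is a quotient of orders of Weyl groups, hence positive.

\section{Kottwitz signs and Dynkin zeta functions}\label{sec:zeta}

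This section proves the following result, which also carries information when the Euler characteristic vanishes.

\begin{theorem}\label{thm:mod4}
If $(\bG_1,S_1)$ and $(\bG_2,S_2)$ are locally isomorphic, then
\[ \delta(\bG_1,S_1)=\delta(\bG_2,S_2)\quad\text{and}\quad d(\bG_1,S_1)\equiv d(\bG_2,S_2)\pmod 4. \]
\end{theorem}

An asterisk will denote the quasi-split inner form. For $\bH$ over a local field, $d(\bH^*)-d(\bH)$ is even, and $(-1)^{(d(\bH^*)-d(\bH))/2}$ is the \emph{Kottwitz sign} of $\bH$. The signs of a group over a global field have product one \cite{Ko83}. For absolutely almost simple $\bG$, with localizations $\bG_v$, this says
\begin{equation}\label{eq:kottwitz}
\sum_{\text{all }v}\bigl(d(\bG^*_v)-d(\bG_v)\bigr)\equiv0\pmod4.
\end{equation}
Almost all terms vanish because $\bG$ is quasi-split at almost all places.

Let $\Delta^a$ be the vertex set of the Dynkin diagram of $\bG^a$, with the $*$-action of $\Gal(k^a)$. This action commutes with the opposition involution $\iota=-w_0$. Let $E^a$ and $E^a_+$ be the \'etale $k^a$-algebras of the Galois sets $\Delta^a$ and $\Delta^a/\iota$, and put $E=\prod_aE^a$ and $E_+=\prod_aE_+^a$. These are finite products of global fields. We write $c(E)$ for the number of field factors, $r_1(E)$ and $r_2(E)$ for the numbers of real and complex places, and $t(E)$ for the number of non-archimedean places over $S$. Finally, set
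\[ \varepsilon=\sum_{w\in\cV}\bigl(\rank_{F_w}\bH^*_w-\rank_{F_w}\bH_w\bigr),\qquad \beta=\sum_a[k^a:\Q]\,|\Phi^+(\bG^a)|, \]
where $\Phi^+$ is the set of absolute positive roots. For function fields, we put $\beta=0$.

\begin{proposition}\label{prop:formula}
We have
\begin{align*}
\delta(\bG,S)&=r_1(E)+r_2(E)-r_1(E_+),\\
d(\bG,S)&\equiv\beta+r_1(E)+r_2(E)+2t(E)+2\varepsilon\pmod4.
\end{align*}
\end{proposition}

\begin{proof}
All terms are additive in the simple factors, so let $\bG$ be absolutely almost simple, with diagram $\Delta$ and absolute rank $r$. The number $o_v$ of orbits of $\Gal(k_v)$ on $\Delta$ is both the number of places of $E$ over $v$ and the $k_v$-rank of $\bG^*$. Thus $d(\bG^*_v)=2o_v$ for non-archimedean $v$. For archimedean $v$, the Iwasawa decomposition gives $d(\bG_v^*)=o_v+[k_v:\R]\,|\Phi^+|$. Summing over $S$ yields
\[ d(\bG^*,S)=\beta+r_1(E)+r_2(E)+2t(E). \]
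By \eqref{eq:kottwitz}, we have $d(\bG,S)\equiv d(\bG^*,S)+2\varepsilon \pmod 4$. This is the second formula.

A complex place contributes $r$ to each side of the first formula. Let $v$ be real, let $\kappa$ be the action of complex conjugation on $\Delta$, and let $f(\cdot)$ count fixed vertices. A Cartan involution of $\bG_v$ is the composite of the conjugations of the complexified Lie algebra with respect to $\bG_v$ and to a compact form. For the compact form, conjugation acts on $\Delta$ by $\iota$. So the Cartan involution induces $\iota\kappa$, and the rank of a maximal compact subgroup is the number of orbits of $\iota\kappa$; see \cite[VI.8]{Kna}. Hence
\begin{equation}\label{eq:delta}
\delta(\bG_v)=\frac{r-f(\iota\kappa)}2=\frac{r+f(\kappa)}2-\frac{f(\kappa)+f(\iota\kappa)}2.
\end{equation}
The first term on the right is $o_v$. The second is the number of fixed points of $\kappa$ on $\Delta/\iota$, which is the number of real places of $E_+$ over $v$.
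\end{proof}

The next argument extends the classical fact that the zeta function of a number field determines its signature; compare \cite{Per}.

\begin{proposition}\label{prop:invariants}
The numbers $r_1(E)$, $r_2(E)$, $t(E)$, $r_1(E_+)$, $\beta$, and $\varepsilon$ are invariant under local isomorphism.
\end{proposition}

\begin{proof}
This is clear for $\varepsilon$ and for the characteristic. In characteristic zero, $\beta$ is the sum of $[F_w:\Q_p]\,|\Phi^+(\bH_w)|$ over the $w\in\cV$ of residue characteristic $p$, for any large prime $p$. So $\beta$ is invariant.

Let $\zeta_S(E,s)=\prod_u(1-q_u^{-s})^{-1}$, where $u$ runs through the places of $E$ not over $S$ and $q_u$ is the order of the residue field. The factors over $w\in\cV$ depend only on the \'etale $F_w$-algebra of the Dynkin diagram of $\bH_w$. Hence $\zeta_S(E,s)$ and its meromorphic continuation are invariant. By the functional equation of the zeta functions of global fields, its orders at $s=1,0,-1,-2$ are, respectively,
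\[ -c(E),\quad r_1(E)+r_2(E)+t(E)-c(E),\quad r_2(E),\quad r_1(E)+r_2(E). \]
Here each removed Euler factor contributes one zero at $s=0$ and none at the other three points. The list is also valid for function fields, whose zeta functions have simple poles at $0$ and $1$. The four orders determine $r_1(E)$, $r_2(E)$, and $t(E)$. The same reasoning applies to $E_+$.
\end{proof}

Propositions~\ref{prop:formula} and~\ref{prop:invariants} together prove Theorem~\ref{thm:mod4}.

In type ${}^6D_4$, we have $E=k\times l$ with a non-Galois cubic extension $l/k$. The number $o_v$ is $4,3,2,2$ if the decomposition group acts through a group of order $1,2,3,6$, respectively. So $t(E)$ has the parity of the number of finite places in $S$ of local type ${}^2D_4$. This is the parity whose invariance was left undecided in \cite{KS}.

\section{Locally isomorphic groups}\label{sec:local}

Let $A(\Gamma)$ be the image of $\overline{\Gamma}$ in $\prod_{w\in\cV}\bH_w^{\ad}(F_w)$, where $\bH_w^{\ad}$ is the adjoint group. Open subgroups of $\bH_w(F_w)$ are Zariski dense, so $A(\Gamma)$ is the quotient of $\overline{\Gamma}$ by its center.

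We use the following theorem of Pink \cite[Corollary~0.3]{Pink}; see also \cite{BEW}. Let $\bH$ and $\bH'$ be simply-connected absolutely almost simple groups over non-archimedean local fields $F$ and $F'$. Then every topological isomorphism between compact open subgroups of $\bH(F)$ and $\bH'(F')$ is induced by an isomorphism $\bH\to\bH'$ over an isomorphism of local fields $F\to F'$. To apply it, we separate the places by means of centralizers, in the spirit of \cite{CRW}.

\begin{proposition}\label{prop:local}
For every isomorphism $\psi\colon A(\Gamma_1)\to A(\Gamma_2)$ of profinite groups, there is a local isomorphism $(j,(\eta_w))$ such that $\psi(x)_{j(w)}=\eta_w(x_w)$ for all $x\in A(\Gamma_1)$ and all $w\in\cV_1$.
\end{proposition}

\begin{proof}
Consider $A=A(\Gamma)$. For $B\subset\cV$, let $A_B$ be the normal subgroup of elements whose coordinates outside $B$ are trivial. As $\overline{\Gamma}$ is compact and open, every sufficiently small compact open subgroup of $\bH_w(F_w)$ maps isomorphically onto an open subgroup of $A_{\{w\}}$.

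Let $N$ be a normal subgroup of $A$. Its projection to $\bH_w^{\ad}(F_w)$ is normalized by a Zariski dense subgroup. Since $\bH^{\ad}_w$ is simple and adjoint, this projection is trivial or Zariski dense, and in the latter case its centralizer is trivial. So the centralizer of $N$ in $A$ is $A_B$, where $B$ is the set of places at which $N$ projects trivially. Each $B$ arises in this way, from $N=A_{\cV\setminus B}$. Thus the groups $A_{\{w\}}$ are precisely the minimal nontrivial centralizers of normal subgroups.

It follows that $\psi(A(\Gamma_1)_{\{w\}})=A(\Gamma_2)_{\{j(w)\}}$ for a bijection $j$. By Pink's theorem, $\psi$ is induced by an isomorphism $\eta_w$ on an open subgroup of $A(\Gamma_1)_{\{w\}}$. Let $x\in A(\Gamma_1)$. For $y\in A(\Gamma_1)_{\{w\}}$ close to the identity, computing $\psi(xyx^{-1})$ in two ways shows that $\eta_w(x_w)^{-1}\psi(x)_{j(w)}$ commutes with $\eta_w(y_w)$. These elements $\eta_w(y_w)$ are Zariski dense in the adjoint group, so $\psi(x)_{j(w)}=\eta_w(x_w)$.
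\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
After passing to finite index subgroups, we have $\overline{\Gamma_1}\cong\overline{\Gamma_2}$, and therefore $A(\Gamma_1)\cong A(\Gamma_2)$. Now apply Proposition~\ref{prop:local}, Theorem~\ref{thm:mod4}, and \eqref{eq:sign}.
\end{proof}

The proof covers connected semisimple groups that are not simply-connected as well. If $\pi\colon\widetilde{\bG}\to\bG$ is the universal cover, then $\Gamma$ contains the image of an $S$-arithmetic group $\widetilde{\Gamma}$ with finite index \cite[I.3.2]{Mar}, and the closure of $\pi(\widetilde{\Gamma})$ modulo its center is $A(\widetilde{\Gamma})$.

\section{The value of the Euler characteristic}\label{sec:value}

To begin with, let $\bG$ be absolutely almost simple of absolute rank $r$, and let $n$ be the number of archimedean places of $k$. Let $J$ be the ideal of elements without constant term in the algebra of Weyl group invariants of $\operatorname{Sym}(\Q^\Delta)$. Denote by $V_m$ the part of $J/J^2$ of degree $m+1$. It is a representation of $\Gal(k)$ whose dimension is the multiplicity of $m$ as an exponent of $\bG$. With the Artin Euler factors $L_v$, put
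\[ L_S(\bG,s)=\prod_{v\notin S}\prod_m L_v(V_m,s-m). \]
This function is meromorphic on $\C$, and its factor at $v$ depends only on $\bG_v$.

The following formula is a case of the mass formula of Gross \cite{Gro}, which Kushnirsky \cite{Kus} carried over to function fields. Since the normalization matters to us, we derive it from Prasad's volume formula, using Gross's local computation.

\begin{proposition}\label{prop:mass}
Assume $\delta(\bG,S)=0$. Let $\Gamma=\bG(k)\cap\prod_{v\notin S}K_v$, where the product is a compact open subgroup of $\bG(\mathbb{A}_{k,S})$ and every $K_v$ is hyperspecial. Then
\[ |\chi(\Gamma)|=2^{-nr}\,\chi(X^u)\,|L_S(\bG,0)|. \]
\end{proposition}

\begin{proof}
For inner types, put $M=\emptyset$. For outer types, let $l$ be a field factor of $E$ other than $k$. It is cubic in the triality cases and quadratic otherwise. Let $M$ consist of the even exponents in types $A_r$ and $E_6$, and let $M=\{r-1\}$ in type $D_r$. The module $V_m$ is trivial for $m\notin M$. For $m\in M$, it is the sum of $\operatorname{Ind}_l^k1-1$ and a trivial module.

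Let $D_k$ be the absolute value of the discriminant, or $q^{2g-2}$ for a function field of genus $g$ with constant field $\mathbb{F}_q$. Put $Q_m=D_k^{\dim V_m}$ for $m\notin M$ and $Q_m=D_k^{\dim V_m}D_l/D_k^{[l:k]}$ for $m\in M$. Abbreviate
\[ \gamma_m=Q_m^{m+1/2}\Bigl(\frac{m!}{(2\pi)^{m+1}}\Bigr)^{n\dim V_m}. \]
As $\delta(\bG,S)=0$, all archimedean places are real. By \eqref{eq:delta}, each complex conjugation acts on $\Delta$ by $-w_0$, hence on $V_m$ by $(-1)^{m+1}$. The functional equations of $\zeta_k$ and $\zeta_l$ therefore give
\begin{equation}\label{eq:functional}
|L(V_m,-m)|=2^{n\dim V_m}\gamma_m\,L(V_m,m+1).
\end{equation}

Define Haar measures $\omega_v$ for $v\in S$ as follows. At a real place, use the invariant volume form that gives mass one to the compact real form. Then $|\mu_{\bG_v}|=\chi(X_v^u)\,\omega_v$ by Hirzebruch proportionality; see \cite[\S3]{Ser} or \cite[\S4]{BP}. At a non-archimedean place, give mass one to an Iwahori subgroup $I_v$. Prasad's formula \cite[Theorem~3.7]{Pr89} reads
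\begin{equation}\label{eq:prasad}
\omega_S(G_S/\Gamma)=\tau(\bG)\prod_m\gamma_m\prod_{v\nmid\infty}e_v,
\end{equation}
because $\dim\bG=\sum_m(2m+1)\dim V_m$ and Prasad's integer $\mathfrak{s}$ is $\sum_{m\in M}(2m+1)$. The Tamagawa number $\tau(\bG)$ is one, by \cite{Ko88,Che} for number fields and by \cite{GL} for function fields. For $v\notin S$, the factor $e_v$ is $q_v^{\dim\bG}$ divided by the order of the finite reductive quotient of $K_v$. By Steinberg's order formula \cite[\S11]{Ste}, it equals $\prod_mL_v(V_m,m+1)$.

Let $v\in S$ be non-archimedean and write $q=q_v$. Let $W_0$ and $W_{\mathrm{aff}}$ be the finite and affine Weyl groups of $\bG$ over the maximal unramified extension of $k_v$. The Frobenius $\varphi$ acts on a suitable apartment and stabilizes the alcove of $I_v$. Let $\varphi_0$ be its linear part. Choose basic invariants of $W_0$, of degrees $m_h+1$, which are eigenvectors of $\varphi_0$ with eigenvalues $\xi_h$. The finite reductive quotient of $I_v$ is a torus of order $|\det(1-q\varphi_0)|$, and Prasad's factor is
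\[ e_v=\frac{q^{\sum_h(m_h+1)}}{|\det(1-q\varphi_0)|}. \]
By \cite[Th\'eor\`eme~6]{Ser}, we have $\mu_{\bG_v}(I_v)=1/P(q)$, where $P$ is the rational function given by the length generating series of the $\varphi$-fixed elements of $W_{\mathrm{aff}}$. Steinberg \cite[Theorem~3.10]{Ste} computed
\[ P(z)=\frac1{\det(1-z\varphi_0)}\prod_h\frac{1-\xi_hz^{m_h+1}}{1-\xi_hz^{m_h}}. \]

The $\xi_h$ with $m_h=m$ are the Frobenius eigenvalues on the inertia invariants of $V_m$. Indeed, if inertia acts trivially on $\Delta$, then $W_0$ is the absolute Weyl group, and $\varphi_0$ differs from the $*$-action of Frobenius by an element of $W_0$. Otherwise $W_0$ has type $B_{\lceil r/2\rceil}$, $B_{r-1}$, $F_4$, or $G_2$, according as $\bG$ has type ${}^2A_r$, ${}^2D_r$, ${}^2E_6$, or ${}^{3,6}D_4$ over the maximal unramified extension. The relative root system then has no diagram symmetry, so all $\xi_h$ are one. In these four cases, the above description of $V_m$ shows that Frobenius fixes the inertia invariants and that their dimension is the multiplicity of $m$ as an exponent of $W_0$.

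Since the $\xi_h$ are roots of unity, we obtain
\[ e_v\,|\mu_{\bG_v}(I_v)|=\prod_h\frac{|1-\xi_hq^{m_h}|}{|1-\xi_hq^{-m_h-1}|}=\prod_m\frac{L_v(V_m,m+1)}{|L_v(V_m,-m)|}. \]
Now \eqref{eq:prasad} gives
\[ |\chi(\Gamma)|=\chi(X^u)\prod_m\Bigl(\gamma_mL(V_m,m+1)\prod_{v\in S,\,v\nmid\infty}|L_v(V_m,-m)|^{-1}\Bigr), \]
and the assertion follows from \eqref{eq:functional} and $\sum_m\dim V_m=r$.
\end{proof}

We return to semisimple groups. To compare measures, we must lift Proposition~\ref{prop:local} across the center of $\overline{\Gamma}$, which is usually infinite.

\begin{proposition}\label{prop:lift}
Every isomorphism $\phi\colon\overline{\Gamma_1}\to\overline{\Gamma_2}$ agrees on an open subgroup with the map $\prod_w\eta_w$ given by a local isomorphism.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:local} gives $\phi(x)_{j(w)}=\nu_w(x)\eta_w(x_w)$ with continuous homomorphisms $\nu_w$ from $\overline{\Gamma_1}$ to the center of $\bH_{j(w)}(F_{j(w)})$. All these centers are killed by one integer $e\ge1$ that is invertible in $k_1$. We have to show that the closed subgroup $N=\bigcap_w\ker\nu_w$ is open.

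For every $w$, the $e$-th power map of $\bH_w(F_w)$ is a local homeomorphism at the identity. So $N$ contains an open subgroup of $\bH_w(F_w)$. For almost all $w$, the group $\overline{\Gamma_1}$ contains the hyperspecial subgroup $K_w$ used to form the restricted product, and the residue characteristic $p$ of $F_w$ does not divide $e$. The reduction map of $K_w$ has pro-$p$ kernel, and its image is generated by unipotent elements because $\bH_w$ is simply-connected \cite[\S12]{Ste}. Thus $K_w$ is generated by pro-$p$ subgroups, and $K_w\subset N$. Hence $N$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
By Theorem~\ref{thm:sign} and \eqref{eq:sign}, we may assume $\delta(\bG_i,S_i)=0$ for $i=1,2$, and it suffices to compare absolute values. By Proposition~\ref{prop:lift}, after passing to corresponding open subgroups, the given isomorphism is $\prod_w\eta_w$ and
\[ \overline{\Gamma_i}=U_i\times\prod_{w\in\cV_i\setminus B_i}K_w. \]
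Here $B_1$ is finite, $B_2=j(B_1)$, the $K_w$ are hyperspecial, and $U_i$ is compact and open in $H_i=\prod_{w\in B_i}\bH_w(F_w)$. The Euler--Poincar\'e measures of the $H_i$ satisfy $\mu_{B_1}(U_1)=\mu_{B_2}(U_2)\ne0$.

Let $T_i$ arise from $S_i$ by adding the places in $B_i$ to the respective simple factors. Put $\Lambda_i=\bG_i(k_i)\cap\prod_{w\in\cV_i\setminus B_i}K_w$. This is a lattice in $G_{S_i}\times H_i$. By strong approximation, it projects densely to $H_i$. Its intersection with $G_{S_i}\times U_i$ is $\Gamma_i$, because $\Gamma_i$ is a congruence subgroup. Hence $(G_{S_i}\times H_i)/\Lambda_i=(G_{S_i}\times U_i)/\Gamma_i$, so that
\[ \chi(\Lambda_i)=\chi(\Gamma_i)\,\mu_{B_i}(U_i). \]
Moreover, $\Lambda_i$ is a direct product of groups as in Proposition~\ref{prop:mass}. Let $L_{T_i}(\bG_i,s)$ be the product of their $L$-functions. The numbers $nr$ of the factors add up to $r_1(E_i)+2r_2(E_i)$, where $E_i$ is the algebra $E$ of $\bG_i$. Therefore
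\[ \frac{|\chi(\Gamma_i)|}{\chi(X_i^u)}=\frac{|L_{T_i}(\bG_i,0)|}{2^{r_1(E_i)+2r_2(E_i)}\,|\mu_{B_i}(U_i)|}. \]
The denominators agree for $i=1,2$ by Proposition~\ref{prop:invariants}. The local isomorphism matches the Euler factors of the two $L$-functions, so the numerators agree by analytic continuation.
\end{proof}

As an example, let $k=\mathbb{F}_q(t)$ and $S=\{0,\infty\}$, and let $D$ be the quaternion algebra ramified exactly at $S$. For $m\ge2$, both $\mathbf{SL}_{2m}$ and $\mathbf{SL}_m(D)$ have congruence subgroups with completion $\prod_{v\notin S}\operatorname{SL}_{2m}(\mathcal{O}_v)$. Their buildings have the different dimensions $4m-2$ and $2m-2$, yet both Euler characteristics equal $(q-1)/(q^{2m}-1)$.

\section{Profinite completions without CSP}\label{sec:profinite}

In this section, we delete from each $S^a$ the non-archimedean places at which $\bG^a$ is anisotropic. This changes neither the class of $S$-arithmetic subgroups nor their Euler characteristics. We first record a property of the rank one groups with negative Euler characteristic that Theorem~\ref{thm:profinite}(ii) allows.

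\begin{proposition}\label{prop:growth}
Let $\bG$ be simple of $S$-rank one, and suppose that the associated building or symmetric space is a tree or the real hyperbolic plane. Then there are $c>0$ and a finite index subgroup $\Gamma_0\le\Gamma$ such that each finite index normal subgroup $N$ of $\Gamma$ inside $\Gamma_0$ maps onto $\Z^b$ for some $b\ge c\,[\Gamma:N]$.
\end{proposition}

\begin{proof}
We have $\chi(\Gamma)<0$ by \eqref{eq:sign}. For the hyperbolic plane, take $\Gamma_0$ torsion-free and use $b_1(N)\ge-\chi(N)$. For a tree $\mathcal{T}$, the number $\chi(\Gamma)$ is the absolutely convergent sum $\sum(-1)^{\dim\tau}/|\Gamma_\tau|$ over the cells of $\Gamma\backslash\mathcal{T}$. Choose a finite subgraph $Y$ with partial sum $-c<0$. By residual finiteness, there is a finite index normal subgroup $\Gamma_0$ that meets the stabilizers of the cells over $Y$ trivially. The preimage of $Y$ in $N\backslash\mathcal{T}$ is then a finite graph of Euler characteristic $-c\,[\Gamma:N]$. So the free group $\pi_1(N\backslash\mathcal{T})$, which is a quotient of $N$, has rank at least $c\,[\Gamma:N]$.
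\end{proof}

Let $\bH$ be an adjoint absolutely simple group over a non-archimedean local field $F$, and let $\rho\colon\Gamma\to\bH(F)$ be a homomorphism with Zariski dense image. Call $\rho$ \emph{standard} if on a finite index subgroup it is the composite of the projection to some $\bG^a(k^a)$, the map induced by a field embedding $\sigma\colon k^a\to F$, and an $F$-isogeny ${}^\sigma\bG^a\to\bH$.

If all simple factors have $S$-rank at least two, then every such $\rho$ is standard. For one factor, this is Margulis superrigidity \cite[Chapter~VIII, Theorem~(C)]{Mar}, which holds in all characteristics. In general, $\Gamma$ contains a product of $S^a$-arithmetic groups with finite index. The Zariski closures of their images are commuting normal subgroups of $\bH$, so only one is nontrivial. When $k$ and $F$ have characteristic zero, the conclusion holds whenever all factors are superrigid, by \cite{Cor,GS}; see \cite[Section~3]{KK}.

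Let $C(\Gamma)$ be the kernel of the surjection $\widehat{\Gamma}\to A(\Gamma)$.

\begin{proposition}\label{prop:standard}
A continuous homomorphism $\rho\colon\widehat{\Gamma}\to\bH(F)$ whose restriction to $\Gamma$ is standard is trivial on $C(\Gamma)$.
\end{proposition}

\begin{proof}
The absolute value of $F$ pulls back to a nontrivial one on $k^a$, since $k^a$ does not embed in a finite field. Let $v$ be the resulting place. Then $F$ is a finite extension of $k^a_v$, and the isogeny induces a proper continuous homomorphism $h\colon\bG^a(k_v^a)\to\bH(F)$ that kills the center. As $\rho(\Gamma)$ is bounded, so is the image of $\Gamma$ in $\bG^a(k^a_v)$. A lattice projects unboundedly to each noncompact factor of $G_S$, so $v\notin S^a$. By continuity, $\rho$ agrees on an open subgroup with the $v$-th coordinate of $\widehat{\Gamma}\to\overline{\Gamma}$ followed by $h$. Hence $\rho(C(\Gamma))$ is finite. Being normalized by a Zariski dense subgroup of $\bH$, it is trivial.
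\end{proof}

\begin{theorem}\label{thm:one-sided}
If all simple factors of $\bG_1$ are superrigid, then every isomorphism $\widehat{\Gamma_1}\cong\widehat{\Gamma_2}$ induces an isomorphism $A(\Gamma_1)\cong A(\Gamma_2)$.
\end{theorem}

\begin{proof}
Identify both completions with one group $\Pi$. For $w\in\cV_i$, let $\rho_w\colon\Pi\to\bH^{\ad}_w(F_w)$ be the coordinate map, so that $C(\Gamma_i)=\bigcap_{w\in\cV_i}\ker\rho_w$.

Finite index subgroups of $\Gamma_1$ have finite abelianization, by the normal subgroup theorem \cite[Chapter~VIII, Theorem~(A)]{Mar} for the higher rank factors and by property~(T) for the others. So no open subgroup of $\Pi$ maps onto $\widehat{\Z}$. If $k_2$ is a function field, Proposition~\ref{prop:growth} thus shows that $\bG_2$ has no factor of $S_2$-rank one. Consequently, whenever $k_i$ is a function field, all factors of $\bG_i$ have higher rank. Margulis superrigidity for $\Gamma_i$, applied to a coordinate map of the other group, then shows that $k_1$ and $k_2$ have the same characteristic.

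For $w\in\cV_2$, the map $\rho_w$ is now standard on $\Gamma_1$, so Proposition~\ref{prop:standard} gives $C(\Gamma_1)\subset C(\Gamma_2)$. For the reverse inclusion, it suffices to show that $\rho=\rho_w$ is standard on $\Gamma_2$ for each $w\in\cV_1$. In positive characteristic, this holds because all factors of $\bG_2$ have higher rank.

Assume that the characteristic is zero, and put $F=F_w$ and $\bH=\bH_w^{\ad}$. Consider the continuous homomorphisms from open subgroups of $\Pi$ to $\bH(F)$ with Zariski dense image. Identify two of them if they differ by an element of $(\Aut\bH)(F)$ on some open subgroup, and let $\mathcal{R}$ be the set of classes. By superrigidity for the finite index subgroups of $\Gamma_1$, a class is determined by a simple factor of $\bG_1$ and an embedding of its number field in $F$. So $\mathcal{R}$ is finite.

Enlarge $S_2$ to a finite set $T$ for which all factors of $\bG_2$ have $T$-rank at least two, and let $\Lambda\le\bG_2(k_2)$ be $T$-arithmetic. Every $\lambda\in\Lambda$ commensurates $\Gamma_2$, so conjugation by $\lambda$ extends to an isomorphism $c_\lambda$ between open subgroups of $\Pi$. In this way $\Lambda$ acts on $\mathcal{R}$, and the stabilizer $\Lambda'$ of the class of $\rho$ has finite index. For $\lambda\in\Lambda'$, there is $\alpha(\lambda)\in(\Aut\bH)(F)$ with
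\[ \rho\circ c_\lambda=\alpha(\lambda)\circ\rho \]
on an open subgroup. By Zariski density, $\alpha(\lambda)$ is unique. Hence $\alpha$ is a homomorphism, and $\alpha(\gamma)$ is conjugation by $\rho(\gamma)$ for $\gamma\in\Gamma_2\cap\Lambda'$.

The inner automorphisms $\bH(F)$ have finite index in $(\Aut\bH)(F)$. So $\alpha$ restricts to a homomorphism $\Lambda''\to\bH(F)$ on a $T$-arithmetic group $\Lambda''$, and it agrees with $\rho$ on the finite index subgroup $\Gamma_2\cap\Lambda''$ of $\Gamma_2$. In particular, its image is Zariski dense, and it is standard by Margulis superrigidity for $\Lambda''$. Thus $\rho$ is standard on $\Gamma_2$. We conclude that $C(\Gamma_1)=C(\Gamma_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profinite}]
We may assume $\widehat{\Gamma_1}\cong\widehat{\Gamma_2}$. In case (i), Theorem~\ref{thm:one-sided} and Proposition~\ref{prop:local} provide a local isomorphism, so the signs agree by Theorem~\ref{thm:mod4} and \eqref{eq:sign}.

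In case (ii), we may assume by (i) that neither group is superrigid. Then both have $S$-rank one, and by hypothesis one of them, say $\Gamma_1$, is as in Proposition~\ref{prop:growth}. If the same holds for $\Gamma_2$, then both Euler characteristics are negative. Otherwise $\Gamma_2$ is a lattice in $\operatorname{SO}(n,1)$ with $n\ge3$ or in $\operatorname{SU}(n,1)$ with $n\ge2$. We exclude this by the argument of \cite[Corollary~3.3]{BCR}. The group $\Gamma_2$ is finitely presented, and its first $\ell^2$-Betti number vanishes by \cite[Theorem~5.12]{Lu02} and proportionality \cite{Gab}. Choose a descending chain of finite index normal subgroups $N_m$ of $\Gamma_2$ with trivial intersection, inside the open subgroup defined by the group $\Gamma_0\le\Gamma_1$ of Proposition~\ref{prop:growth}. That proposition gives $b_1(N_m)\ge c\,[\Gamma_2:N_m]$ for all $m$. But $b_1(N_m)/[\Gamma_2:N_m]$ tends to the first $\ell^2$-Betti number by L\"uck's approximation theorem \cite{Lu94}, a contradiction.
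\end{proof}

\end{document}
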